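\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{A short proof of global well-posedness for the periodic
Majda--Biello systems in the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yang recently proved that the Majda--Biello system
\[
u_t+u_{xxx}=-vv_x,\qquad v_t+\alpha v_{xxx}=-(uv)_x,
\qquad x\in\mathbb T,\ t\in\mathbb R,
\]
with $\alpha\in(0,4]\setminus\{1\}$ is globally well-posed in
$H^s_0(\mathbb T)\times H^s(\mathbb T)$ for every $s$ allowed by Oh's local
theory. We give a short proof of this theorem. We weight the two components
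differently in the $H^s$ energy, so that the cubic term in its time derivative
vanishes on the resonant set. A single correction, free of small divisors, then
leaves a quartic error which is bounded at each fixed time by the product of the
squared $L^2$ and $H^s$ norms, and Gronwall's inequality applies. The passage
from local to global solutions requires no rescaling, no space-time estimate and
no Diophantine approximation.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 35Q53; 35B45; 35G55.}
\blfootnote{Key words and phrases. Majda--Biello systems; Global well-posedness;
Modified energies; Resonances.}

\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{MB}
\left\{
\begin{aligned}
u_t+u_{xxx}+vv_x&=0,\\
v_t+\alpha v_{xxx}+(uv)_x&=0,\\
(u,v)|_{t=0}&=(u_0,v_0)\in H^s_0(\mathbb T)\times H^s(\mathbb T),
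\end{aligned}
\right.
\end{equation}
where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $H^s_0(\mathbb T)$ consists of the
functions in $H^s(\mathbb T)$ with mean zero. The system was derived by Majda and
Biello \cite{MB} in their study of barotropic and equatorial baroclinic Rossby
waves.

For the single KdV equation on $\mathbb T$, global well-posedness in $L^2$ is due
to Bourgain \cite{B}. The local theory was extended to $s\ge-\frac12$ by Kenig,
Ponce and Vega \cite{KPV}, and was made global in that range by the $I$-method of
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}.

When $\alpha\in(0,4]\setminus\{1\}$, the system \eqref{MB} has resonances which the
single equation does not have. Put
\[
\rho_\alpha=\sqrt{12/\alpha-3},\qquad
c_1=\frac12-\frac{\rho_\alpha}{6},\qquad c_2=\frac12+\frac{\rho_\alpha}{6},
\]
so that
\begin{equation}\label{c}
c_1+c_2=1,\qquad c_1^3+c_2^3=\frac14+\frac{\rho_\alpha^2}{12}=\frac1\alpha .
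\end{equation}
On the plane $n_1+n_2+n_3=0$, the resonance function of \eqref{MB} is
\begin{equation}\label{R}
R(n):=n_1^3+\alpha n_2^3+\alpha n_3^3=-3\alpha n_1(n_2+c_1n_1)(n_2+c_2n_1).
\end{equation}
Its size at lattice points near the lines $n_2=-c_jn_1$ is governed by the
following index.

\begin{mydef}[see \cite{Arnold,OhL}]
For $\rho\in\mathbb R$, the minimal type index $\nu(\rho)$ is the infimum of the
real numbers $\nu$ such that
\[
\inf\big\{\,|q|^{2+\nu}\,|\rho-p/q| \,:\, p,q\in\mathbb Z,\ q\neq0\,\big\}>0,
\]
with the convention $\inf\emptyset=\infty$.
\end{mydef}

One has $\nu(\rho)\ge0$ for all $\rho$, with equality for almost every $\rho$
\cite{Arnold}. Hence
\[
s_\alpha:=\frac{1+\nu(\rho_\alpha)}2
\]
is at least $\frac12$, and equals $\frac12$ for almost every $\alpha$. Oh \cite{OhL}
proved that \eqref{MB} is locally well-posed for
\begin{equation}\label{range}
\left\{\begin{array}{lll}
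s\ge1&\text{if}&s_\alpha\ge1,\\
s>s_\alpha&\text{if}&s_\alpha<1.
\end{array}\right.
\end{equation}
The conserved quantities $\int(u^2+v^2)\,dx$ and
$\int(u_x^2+\alpha v_x^2-uv^2)\,dx$ make the $H^1$ solutions global. Below $H^1$,
Oh \cite{OhG} used the $I$-method to reach $s>\frac57$ for almost every $\alpha$.
The rest of the range \eqref{range} was covered recently by Wang and Yang. Our
aim is to give a short proof of their result.

\begin{theorem}[Wang--Yang \cite{WY}]\label{main}
Let $\alpha\in(0,4]\setminus\{1\}$ and let $s$ satisfy \eqref{range}. Then
\eqref{MB} is globally well-posed in $H^s_0(\mathbb T)\times H^s(\mathbb T)$. For
almost every such $\alpha$, this covers all $s>\frac12$.
\end{theorem}

We deduce Theorem \ref{main} from Oh's local theory, which is also the starting
point of \cite{WY}, and from the following a priori bound. The bound involves no
arithmetic condition on $\alpha$.

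\begin{theorem}\label{apriori}
Let $\alpha\in(0,4]$ and $s>\frac12$. There is a constant $C=C(\alpha,s)$ such that
every distributional solution $w=(u,v)\in C([0,T];H^s\times H^s)$ of the two
equations in \eqref{MB} satisfies
\begin{equation}\label{bound}
\|w(t)\|_{H^s}^2\le
C\Big(\|w(0)\|_{H^s}^2+\|w(0)\|_{L^2}^{2s+2}\Big)
\exp\big(C\|w(0)\|_{L^2}^2\,t\big),\qquad 0\le t\le T.
\end{equation}
\end{theorem}

Let us compare the two proofs. In \cite{OhG,WY} the problem is rescaled, and the
same $I$-operator is applied to $u$ and to $v$. The multiplier of the cubic
correction is then a quotient whose denominator $R$ vanishes on the lines
$n_2=-c_jn_1$ while its numerator does not. Wang and Yang control the resulting
small divisors by Diophantine bounds, a further correction supported near the
resonances, and a case analysis of two quadrilinear and four quintilinear
space-time estimates.

These small divisors can be avoided by changing the quadratic energy. For even
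weights $a$ and $b$, the time derivative of
$\sum_k\big(a(k)|\widehat u(k)|^2+b(k)|\widehat v(k)|^2\big)$ is a cubic form with
multiplier $\Phi=n_1a(n_1)+n_2b(n_2)+n_3b(n_3)$. Up to a normalization and a
truncation, we take
\[
a(k)=\big(c_1|c_1|^{2s}+c_2|c_2|^{2s}\big)|k|^{2s},\qquad b(k)=|k|^{2s}.
\]
In effect, a frequency $n_1$ of $u$ is counted as two frequencies $c_1n_1$ and
$c_2n_1$ of $v$. Indeed, by \eqref{c} the four numbers
$(x_1,\dots,x_4)=(c_1n_1,c_2n_1,n_2,n_3)$ satisfy
\[
\sum_j x_j=0,\qquad R=\alpha\sum_j x_j^3,\qquad \Phi=\sum_j x_j|x_j|^{2s}.
\]
If four numbers have zero sum and zero sum of cubes, then they cancel in pairs.
Thus $\Phi$ vanishes wherever $R$ does, and in fact
$\Phi/R=O(\max_j|n_j|^{2s-2})$. After one correction there remains a quartic term
with $2s-1$ derivatives, which a counting argument bounds by a multiple of
$\|w\|_{L^2}^2\|w\|_{H^s}^2$. The $L^2$ norm is conserved, so Gronwall's
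inequality gives \eqref{bound}. This bound is exponential in time, whereas the
$I$-method leads to polynomial bounds, but the rate plays no role in
Theorem~\ref{main}.

The idea of using different multipliers for $u$ and $v$, matched so as to cancel
the resonance, is due to Yang \cite{Y}. He carried it out within the $I$-method
for $\alpha=4$ on the real line, and his paper is the closest in method to this
one. Multilinear corrections come from \cite{CKSTT} and were first applied to
\eqref{MB} in \cite{OhG}. Lemma \ref{four} is a version of the double mean value
estimates used for such corrections in \cite{CKSTT,CHT}. Normal forms were used
in place of space-time estimates by Babin, Ilyin and Titi \cite{BIT} for KdV, and
by Guo, Simon and Titi \cite{GST} for \eqref{MB} with $\alpha=1$. What we add is
the four-frequency formulation, which treats all $\alpha\in(0,4]$ and all
frequency regions at once, and the observation that the matched energy on
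$\mathbb T$ can then be estimated at fixed time using only the $L^2$ conservation
law.

Section \ref{Sec:pre} fixes notation, states the local theory and proves two
elementary lemmas. The modified energies are constructed in Section
\ref{Sec:energy}. Theorems \ref{apriori} and \ref{main} are proved in Section
\ref{Sec:gwp}, using one quadrilinear estimate whose proof is given in
Section~\ref{Sec:quad}.

\section{Preliminaries}\label{Sec:pre}

\subsection{Notations}

We fix $\alpha\in(0,4]$ and $s>\frac12$. Constants denoted by $C$, and those
implicit in $\lesssim$, depend only on $\alpha$ and $s$. A constant $C_\epsilon$
may also depend on $\epsilon$. Fourier coefficients are normalized by
$\widehat f(k)=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}f(x)\,dx$, so that
$\widehat{fg}=\widehat f*\widehat g$.

Let $w=(u,v)$ be a solution as in Theorem \ref{apriori}. Its Fourier coefficients
are $C^1$ in time and satisfy
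\begin{equation}\label{ode}
\partial_t\widehat u(k)=ik^3\widehat u(k)-\frac{ik}2\,\widehat{v^2}(k),\qquad
\partial_t\widehat v(k)=i\alpha k^3\widehat v(k)-ik\,\widehat{uv}(k).
\end{equation}
Suppressing the time variable, we write
\[
z(k)=\big(|\widehat u(k)|^2+|\widehat v(k)|^2\big)^{1/2},\qquad
M=\sum_{k\in\mathbb Z}z(k)^2,\qquad X=\sum_{k\in\mathbb Z}|k|^{2s}z(k)^2,
\]
and we use the norms $\|w\|_{L^2}^2=M$ and $\|w\|_{H^s}^2=M+X$. Both $M$ and $X$
are continuous on $[0,T]$. For $d=3,4$, let
\[
\Gamma_d=\big\{n\in\mathbb Z^d\setminus\{0\}:n_1+\dots+n_d=0\big\},
\qquad |n|=\max_j|n_j| .
\]
For a function $m$ on $\Gamma_3$ and for $r\in\mathbb R$, put
\[
\Lambda_3(m)=\sum_{n\in\Gamma_3}m(n)\,\widehat u(n_1)\widehat v(n_2)\widehat v(n_3),
\qquad
S_d(r)=\sum_{n\in\Gamma_d}|n|^r\prod_{j=1}^d z(n_j).
\]

\subsection{Local well-posedness}

For $\beta\ne0$, let $Y^s_\beta$ be the space with norm
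\[
\big\|\langle k\rangle^s\langle\tau-\beta k^3\rangle^{1/2}\widetilde f\,
\big\|_{\ell^2_kL^2_\tau}
+\big\|\langle k\rangle^s\widetilde f\,\big\|_{\ell^2_kL^1_\tau},
\]
where $\widetilde f(k,\tau)$ is the space-time Fourier transform of $f$ and
$\langle\cdot\rangle=1+|\cdot|$. These spaces serve only to specify the uniqueness
class. The following theorem is the only result on \eqref{MB} that we use without
proof.

\begin{theorem}[Oh \cite{OhL}]\label{lwp}
Let $\alpha\in(0,4]\setminus\{1\}$ and let $s$ satisfy \eqref{range}. For each
$r>0$ there is $\delta=\delta(\alpha,s,r)>0$ with the following property. For all
data in $H^s_0\times H^s$ of norm at most $r$, the problem \eqref{MB} has a unique
solution in $C([0,\delta];H^s_0\times H^s)$ which is the restriction of an element
of $Y^s_1\times Y^s_\alpha$. This solution depends continuously on the data.
\end{theorem}

This is \cite[Theorem 1]{OhL}, which is written there for $0<\alpha<1$ and extended
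to $1<\alpha\le4$ in a remark; see also the restatements in
\cite[Section 1]{YZ} and \cite[Section 1]{WY}. Oh expresses the threshold through
the minimal type indices of $c_1$, $1/c_1$ and $1/c_2$. That it coincides with the
threshold in \eqref{range} is shown by Yang and Zhang \cite{YZ}.

\subsection{Basic estimates}

\begin{lemma}\label{four}
Let $g:\mathbb R\to\mathbb R$ satisfy
\begin{equation}\label{g}
|g(x)-g(y)|\le\big||x|^{2s}-|y|^{2s}\big|\qquad\text{for all }x,y\in\mathbb R,
\end{equation}
and let $\phi(x)=\int_0^xg(y)\,dy$. If $x_1,\dots,x_4$ are real numbers, not all
zero, with $x_1+\dots+x_4=0$, then
\[
\Big|\sum_{j=1}^4\phi(x_j)\Big|\lesssim
\Big|\sum_{j=1}^4x_j^3\Big|\,\Big(\sum_{j=1}^4x_j^2\Big)^{s-1}.
\]
\end{lemma}

\begin{proof}
Since $1-\theta^s\le\max\{1,s\}(1-\theta)$ for $0\le\theta\le1$, we have
\begin{equation}\label{power}
|A^s-B^s|\lesssim|A-B|\,(A+B)^{s-1}\qquad\text{for }A,B\ge0,\ A+B>0.
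\end{equation}
By \eqref{g}, $g$ is continuous and even, so $\phi$ is $C^1$ and odd. Write
\[
(x_1,x_2,x_3,x_4)=(p+q,\;p-q,\;-p+r,\;-p-r),
\]
and introduce the even function $G(y)=\phi(p+y)+\phi(p-y)$. Then
\[
\sum_j\phi(x_j)=G(|q|)-G(|r|),\qquad
\sum_jx_j^3=6p(q^2-r^2),\qquad
\sum_jx_j^2=2(2p^2+q^2+r^2).
\]
If $p=0$, then $G\equiv0$ and there is nothing to prove. Otherwise \eqref{g} and
\eqref{power} give, for $y\ge0$,
\[
|G'(y)|=|g(p+y)-g(p-y)|\lesssim|p|\,y\,(p^2+y^2)^{s-1}.
\]
Integrating between $|q|$ and $|r|$ and using \eqref{power} again, we obtain
\[
\big|G(|q|)-G(|r|)\big|\lesssim|p|\,\big|(p^2+q^2)^s-(p^2+r^2)^s\big|
\lesssim|p|\,|q^2-r^2|\,(2p^2+q^2+r^2)^{s-1}.\qedhere
\]
\end{proof}

In the next lemma, the first estimate only serves to justify rearrangements of
series. The second one will control the cubic correction.

\begin{lemma}\label{tri}
At each time, and for every $\epsilon>0$,
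\[
S_3(1)\lesssim(M+X)^{3/2},\qquad S_3(2s-2)\le\epsilon X+C_\epsilon M^{s+1}.
\]
\end{lemma}

\begin{proof}
By symmetry we may restrict both sums to $|n_1|\ge|n_2|\ge|n_3|$. There
$|n|=|n_1|\le2|n_2|$ and $1+|n_3|\le2|n|$. For fixed $n_3$ and $r\in\{1,2s-1\}$, the
Cauchy--Schwarz inequality bounds the sum over the remaining variables by
\[
\sum_{n_1,n_2}|n|^rz(n_1)z(n_2)\lesssim\sum_k|k|^rz(k)^2 .
\]
Since $2s>1$, the choice $r=1$ gives
$S_3(1)\lesssim X\sum_kz(k)\lesssim(M+X)^{3/2}$. The choice $r=2s-1$ gives
\[
S_3(2s-2)\lesssim\sum_{n_3}\frac{z(n_3)}{1+|n_3|}\,\sum_k|k|^{2s-1}z(k)^2
\lesssim\sum_kM^{1/2}|k|^{2s-1}z(k)^2 .
\]
We conclude by Young's inequality with exponents $\frac{2s}{2s-1}$ and $2s$, which
yields $CM^{1/2}|k|^{2s-1}\le\epsilon|k|^{2s}+C_\epsilon M^s$.
\end{proof}

\section{Modified energies}\label{Sec:energy}

\subsection{First modified energy}

Let $g$ be a bounded function satisfying \eqref{g}, and let
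$\phi(x)=\int_0^xg(y)\,dy$. We define two weights by averaging $g$ over intervals
of length one:
\begin{equation}\label{weights}
a(k)=\int_{-c_1}^{c_2}g(\theta k)\,d\theta,\qquad
b(k)=\int_0^1g(\theta k)\,d\theta .
\end{equation}
They are even and bounded. Moreover $k\,a(k)=\phi(c_1k)+\phi(c_2k)$ and
$k\,b(k)=\phi(k)$. The first modified energy is
\[
E^{(1)}=\sum_{k\in\mathbb Z}
\Big(a(k)|\widehat u(k)|^2+b(k)|\widehat v(k)|^2\Big),
\]
and the associated multiplier on $\Gamma_3$ is
\begin{equation}\label{Phi}
\Phi(n):=n_1a(n_1)+n_2b(n_2)+n_3b(n_3)
=\phi(c_1n_1)+\phi(c_2n_1)+\phi(n_2)+\phi(n_3).
\end{equation}

\begin{lemma}\label{E1}
For $0\le t\le T$,
\begin{equation}\label{dE1}
E^{(1)}(t)-E^{(1)}(0)=i\int_0^t\Lambda_3(\Phi)\,dt'.
\end{equation}
In particular, $M$ is constant in time.
\end{lemma}

\begin{proof}
Since $u$ and $v$ are real, \eqref{ode} gives
\begin{align*}
\partial_t|\widehat u(k)|^2&=\frac{ik}2
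\Big[\widehat u(k)\,\widehat{v^2}(-k)-\widehat u(-k)\,\widehat{v^2}(k)\Big],\\
\partial_t|\widehat v(k)|^2&=ik
\Big[\widehat v(k)\,\widehat{uv}(-k)-\widehat v(-k)\,\widehat{uv}(k)\Big].
\end{align*}
Multiply these identities by $a(k)$ and $b(k)$, integrate in time, sum over $k$ and
expand the convolutions. The sum of the absolute values of the resulting terms is
at most $C\|g\|_{L^\infty}S_3(1)$, which is bounded on $[0,T]$ by Lemma \ref{tri}.
We may therefore rearrange freely. As $a$ and $b$ are even, the two terms in each
bracket contribute equally, and the integrand becomes
\[
i\Lambda_3\big(n_1a(n_1)\big)+2i\Lambda_3\big(n_2b(n_2)\big).
\]
Symmetrizing in $n_2$ and $n_3$ gives \eqref{dE1}. For $g\equiv1$ we have $a=b=1$,
$E^{(1)}=M$ and $\Phi=0$, which proves the last assertion.
\end{proof}

From now on we take
\begin{equation}\label{gN}
g(x)=\min\{|x|^{2s},N\},\qquad N\ge1,
\end{equation}
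which satisfies \eqref{g}. The truncation only ensures the absolute convergence of
$\Lambda_3(\Phi)$. No constant below depends on $N$, and we shall let $N\to\infty$
at the end.

\subsection{Second modified energy and its nonsingularity}

For $n\in\Gamma_3$, let $\sigma_3(n)=\Phi(n)/R(n)$ if $R(n)\neq0$, and let
$\sigma_3(n)=0$ if $R(n)=0$. The second modified energy is
\[
E^{(2)}=E^{(1)}-\Lambda_3(\sigma_3).
\]
The next lemma is the reason for the choice \eqref{weights}.

\begin{lemma}\label{sigma}
For every $n\in\Gamma_3$, including those with $R(n)=0$,
\[
\Phi(n)=\sigma_3(n)R(n)\qquad\text{and}\qquad|\sigma_3(n)|\lesssim|n|^{2s-2}.
\]
\end{lemma}

\begin{proof}
Let $(x_1,x_2,x_3,x_4)=(c_1n_1,c_2n_1,n_2,n_3)$. By \eqref{c} and \eqref{R},
$\sum_jx_j=0$ and $\sum_jx_j^3=R(n)/\alpha$. Also $\sum_jx_j^2$ is comparable to
$|n|^2$, because $c_1^2+c_2^2\ge\frac12$. Hence \eqref{Phi} and Lemma \ref{four} give
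\[
|\Phi(n)|\lesssim|R(n)|\,|n|^{2s-2},
\]
and both claims follow.
\end{proof}

\section{Global well-posedness of \texorpdfstring{\eqref{MB} on $\mathbb T$}{(1.1) on T}}
\label{Sec:gwp}

\subsection{Bound for the correction at each time}

By Lemma \ref{sigma}, the series $\Lambda_3(\sigma_3)$ is dominated by
$CS_3(2s-2)$. Lemma \ref{tri} then shows that it converges absolutely and that,
for every $\epsilon>0$,
\begin{equation}\label{corr}
\big|E^{(2)}(t)-E^{(1)}(t)\big|\le\epsilon X(t)+C_\epsilon M^{s+1},
\qquad 0\le t\le T.
\end{equation}

\subsection{Growth of the second modified energy}

We need the following estimate, which is proved in Section \ref{Sec:quad}.

\begin{lemma}\label{quad}
At each time,
\[
\sum_{n\in\Gamma_3}|n|^{2s-1}z(n_1)\,z(n_2)\,(z*z)(n_3)\lesssim MX .
\]
\end{lemma}

\begin{prop}\label{growth}
For $0\le t\le T$,
\[
\big|E^{(2)}(t)-E^{(2)}(0)\big|\lesssim M\int_0^tX(t')\,dt'.
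\]
\end{prop}

\begin{proof}
For $n\in\Gamma_3$, let $P_n=\widehat u(n_1)\widehat v(n_2)\widehat v(n_3)$. By
\eqref{ode},
\begin{equation}\label{Pn}
\partial_tP_n=iR(n)P_n-iF_n,
\end{equation}
where
\[
F_n=\frac{n_1}2\,\widehat{v^2}(n_1)\,\widehat v(n_2)\,\widehat v(n_3)
+n_2\,\widehat u(n_1)\,\widehat{uv}(n_2)\,\widehat v(n_3)
+n_3\,\widehat u(n_1)\,\widehat v(n_2)\,\widehat{uv}(n_3).
\]
Both $|\widehat{v^2}|$ and $|\widehat{uv}|$ are at most $z*z$, and
$|n_j\sigma_3(n)|\lesssim|n|^{2s-1}$ by Lemma \ref{sigma}. After a permutation of
the indices, Lemma \ref{quad} applies to each of the three terms and gives
\begin{equation}\label{F}
\sum_{n\in\Gamma_3}|\sigma_3(n)F_n|\lesssim MX .
\end{equation}
Multiply \eqref{Pn} by $\sigma_3(n)$, integrate in time and sum over $\Gamma_3$.
Since $\sigma_3R=\Phi$, we find
\[
\Lambda_3(\sigma_3)(t)-\Lambda_3(\sigma_3)(0)
=i\int_0^t\Lambda_3(\Phi)\,dt'-i\int_0^t\sum_{n\in\Gamma_3}\sigma_3(n)F_n\,dt'.
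\]
Here the sums and integrals can be interchanged by Lemma \ref{tri} and \eqref{F}.
Subtracting this identity from \eqref{dE1} yields
\[
E^{(2)}(t)-E^{(2)}(0)=i\int_0^t\sum_{n\in\Gamma_3}\sigma_3(n)F_n\,dt',
\]
and \eqref{F} completes the proof.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{apriori}]
By \eqref{corr} and Proposition \ref{growth},
\begin{equation}\label{pre}
E^{(1)}(t)\le E^{(1)}(0)+\epsilon X(t)+\epsilon X(0)+2C_\epsilon M^{s+1}
+CM\int_0^tX(t')\,dt',
\end{equation}
with constants independent of the parameter $N$ in \eqref{gN}. As $N\to\infty$, the
weights $a(k)$ and $b(k)$ increase to $A|k|^{2s}$ and $B|k|^{2s}$, where
\[
A=\int_{-c_1}^{c_2}|\theta|^{2s}\,d\theta>0,\qquad
B=\int_0^1\theta^{2s}\,d\theta>0 .
\]
By monotone convergence, the limit of $E^{(1)}$ lies between $\min\{A,B\}X$ and
$\max\{A,B\}X$. We let $N\to\infty$ in \eqref{pre} with
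$\epsilon=\frac12\min\{A,B\}$, and absorb $\epsilon X(t)$ into the left-hand side.
This gives
\[
X(t)\le C\big(X(0)+M^{s+1}\big)+CM\int_0^tX(t')\,dt'.
\]
By Gronwall's inequality, $X(t)\le C\big(X(0)+M^{s+1}\big)e^{CMt}$. Adding the
conserved quantity $M$ to both sides, we obtain \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{range} implies $s>\frac12$, so Theorem \ref{apriori} applies. Fix
$T>0$ and $r>0$, and consider data in $H^s_0\times H^s$ of norm at most $r$. By
\eqref{bound}, there is $r'=r'(\alpha,s,r,T)\ge r$ such that every solution in
$C([0,T'];H^s_0\times H^s)$ with such data and with $T'\le T$ has norm at most $r'$
on $[0,T']$. Let $\delta=\delta(\alpha,s,r')$ be given by Theorem \ref{lwp}.

Suppose that the solution has been constructed on $[0,j\delta]$, where $j\ge0$ and
$j\delta<T$. Its norm at time $j\delta$ is at most $r'$, so Theorem \ref{lwp}
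continues it to a solution in $C([0,(j+1)\delta];H^s_0\times H^s)$. After
$\lceil T/\delta\rceil$ steps, the solution is defined on $[0,T]$. On each of these
intervals it is the unique solution in the class of Theorem \ref{lwp}. The step
$\delta$ is the same for all data of norm at most $r$, so the solution map into
$C([0,T];H^s_0\times H^s)$ is built from finitely many continuous maps and is
continuous. Finally, $T$ and $r$ are arbitrary, and the invariance of the equations
under $(x,t)\mapsto(-x,-t)$ gives the same conclusions for negative times.
\end{proof}

\section{Quadrilinear estimate}\label{Sec:quad}

\begin{proof}[Proof of Lemma \ref{quad}]
Expand $(z*z)(n_3)=\sum_{m_3+m_4=n_3}z(m_3)z(m_4)$, and put $m_1=n_1$ and
$m_2=n_2$. Each term then corresponds to a different $m\in\Gamma_4$, and
$|n|\le2|m|$. Since $2s-1>0$, it suffices to prove that $S_4(2s-1)\lesssim MX$.

By symmetry we may restrict this sum to $|m_1|\ge|m_2|\ge|m_3|\ge|m_4|$. There
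$1\le|m|=|m_1|\le3|m_2|$, and the inequality $2xy\le x^2+y^2$ gives
\[
|m|^{2s-1}\prod_{j=1}^4z(m_j)\lesssim
|m_1|^{2s-1}z(m_1)^2z(m_3)^2+|m_2|^{2s-1}z(m_2)^2z(m_4)^2 .
\]
Given $m_1$ and $m_3$, there are at most $2|m_1|+1\le3|m_1|$ choices of $m_4$, and
each of them determines $m_2$. Given $m_2$ and $m_4$, there are at most $3|m_2|$
choices of $m_3$, and each of them determines $m_1$. Therefore
\[
S_4(2s-1)\lesssim\sum_{k,l\in\mathbb Z}|k|^{2s}z(k)^2z(l)^2=MX.\qedhere
\]
\end{proof}

\end{document}
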